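\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand*{\Cl}{\operatorname{Cl}}
\newcommand*{\Tr}{\operatorname{Tr}}
\newcommand*{\sm}{\mathrm{sm}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\calV}{\mathcal{V}}
\newcommand*{\calY}{\mathcal{Y}}
\newcommand*{\bbA}{\mathbb{A}}
\newcommand*{\bbC}{\mathbb{C}}
\newcommand*{\bbP}{\mathbb{P}}
\newcommand*{\bbQ}{\mathbb{Q}}
\newcommand*{\bbZ}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[A counterexample to the Reider-type criterion]{A counterexample to the
Reider-type criterion for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer, Bertram, Macr\`i and Toda deduced from the generalized
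Bogomolov-Gieseker inequality a numerical criterion for an adjoint line bundle
on a smooth projective threefold to separate subschemes of length $\alpha$. We
prove that without the inequality this criterion is false for every
sufficiently large $\alpha$, even for line bundles of arbitrarily large volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a smooth projective variety $X$. A classical
problem is to decide from intersection numbers whether the sections of $K_X+L$
separate a given finite subscheme. For surfaces, Reider obtained such a
criterion from the Bogomolov-Gieseker inequality in \cite{Rei88}. It implies
Fujita's conjecture in dimension two. Arcara and Bertram suggested in
\cite{AB11} that the argument should extend to threefolds once vector bundles
are replaced by complexes.

The required inequality for third Chern characters was conjectured by Bayer,
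Macr\`i and Toda in \cite{BMT14}. Among the first confirmed cases was the smooth
quadric threefold, due to Schmidt (see \cite{Sch14}). Bayer, Bertram, Macr\`i
and Toda proved in \cite[Theorem 4.1]{BBMT14} that the inequality has the
following consequence, which we call the \emph{Reider-type criterion}. Let $L$
be ample on a smooth projective threefold $X$, let $\alpha$ be a positive
integer, and assume
\begin{itemize}
\item[(A)] $L^3>49\alpha$,
\item[(B)] $L^2\cdot D\geq 7\alpha$ for all integral divisor classes $D$ with
$L^2\cdot D>0$ and $L\cdot D^2<\alpha$,
\item[(C)] $L\cdot C\geq 3\alpha$ for all curves $C$.
\end{itemize}
Then $H^1(X,\calO(K_X+L)\otimes I_Z)=0$ for every subscheme $Z$ of length
$\alpha$.

The conjectured inequality is now known to fail on some threefolds (see
\cite{Sch17, MS19}). Nevertheless, several of its main consequences have
survived. Li constructed Bridgeland stability conditions on all smooth
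projective varieties in \cite{Li26}. Li, Liu, Perry and Zhao proved the
inequality with a correction term in \cite{LLPZ26} and recovered its
applications to Donaldson-Thomas theory. Their correction term depends on the
polarized variety, so it does not give a criterion with universal constants. On
the other hand, the consequence of the criterion for base point freeness of
$K_X+4L$ is a theorem of Ein and Lazarsfeld (see \cite{EL93}). It is therefore
natural to ask whether the criterion holds on every threefold. The main result
of this article is that it does not.

\begin{thm}[See Theorem \ref{thm-main}]
For every sufficiently large $\alpha$ there are a smooth projective threefold
$X$, an ample line bundle $L$ satisfying \textup{(A)}, \textup{(B)} and
\textup{(C)}, and a subscheme $Z\subset X$ of length $\alpha$ such that
$$H^1(X,\calO(K_X+L)\otimes I_Z)\neq 0.$$
This remains true if $49$ is replaced by any number, $7$ by any number less
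than $8$, and $3$ by any number less than $4$.
\end{thm}

In particular, no corrected form of the inequality that is valid on all
threefolds can imply the criterion. The theorem falls short of deciding
Fujita's very ampleness conjecture. That question concerns $\alpha=2$, and our
construction needs $\alpha$ to be large.

The proof starts from the quadric threefold, viewed as the space of binary
quartics with vanishing quadratic invariant. Taking a fifth root of the cubic
invariant produces $E_8$-singularities, and a torus action on the quadric gives
a weighted blow-up of them. We then pass to a smooth finite cover by the method
of Kresch and Vistoli (see \cite{KV04}). The trace map forces a linear relation
between first derivatives of adjoint sections at finitely many points of the
cover. The large order of the binary icosahedral group makes the number of these
points small compared to the degrees of curves and surfaces.

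The paper is organized as follows. Section \ref{sec:covers} constructs the
finite covers. In Section \ref{sec:quartics} we define the weighted blow-up and
compute its invariants. The main theorem is proved in Section \ref{sec:main}.

\subsection*{Notation}

All varieties are defined over $\bbC$, and curves are integral. For a normal
variety $Y$ we write $Y_{\sm}$ for the smooth locus and $\Cl(Y)$ for the group of
Weil divisor classes. If $Y$ has quotient singularities, then Weil divisors are
$\bbQ$-Cartier and have rational intersection numbers. The binary icosahedral
group is $\Gamma\subset \operatorname{SL}_2(\bbC)$. It is perfect of order
$120$.

\section{Construction of Finite Covers}
\label{sec:covers}

Kresch and Vistoli obtain smooth covers of a variety with quotient singularities
as complete intersections in an auxiliary fibration. We follow their approach,
but we also need to control divisors and curves on the cover. For divisors we
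use the following result of Ravindra and Srinivas.

\begin{thm}[\cite{RS06}]
\label{thm-lefschetz}
Let $P$ be a normal projective variety of dimension at least four, and let $P'$
be a general member of an ample and base point free linear system on $P$. Then
the restriction $\Cl(P)\to\Cl(P')$ is an isomorphism.
\end{thm}

Let $Y$ be a projective threefold with quotient singularities and let $H$ be an
ample $\bbQ$-divisor on $Y$. Fix a point $x\in Y$. It has analytic
neighborhoods $V/G$, where $V\subset\bbC^3$ is a small ball and $G$ is a finite
linear group acting freely in codimension one.

\begin{prop}
\label{prop-cover}
There is an integer $e_0>0$ such that for every positive multiple $e$ of $e_0$
there are a smooth projective threefold $X$ and a finite morphism
$\pi\colon X\to Y$ of degree $e$ with the following properties.
\begin{enumerate}
\item The pullback of any Weil divisor on $Y$ is an integral divisor on $X$.
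\item For $V$ small enough, $\pi^{-1}(V/G)$ is a disjoint union of $e/|G|$
copies of $V$, each mapping to $V/G$ by the quotient map.
\item We have $\pi_*\Cl(X)\subset e\Cl(Y)$.
\item If a curve $C\subset Y$ meets $Y_{\sm}$ and satisfies $H\cdot C\leq e$,
then there is only one curve in $X$ over $C$, and it has degree $e$ over $C$.
\end{enumerate}
\end{prop}

We set up the construction. There is a smooth Deligne-Mumford stack $\calY$ with
coarse space $Y$ which is isomorphic to $Y$ over $Y_{\sm}$ and to $[V/G]$ near
$x$ (see \cite[Proposition 2.8]{Vis89}). Let
$\calV=(T_{\calY}\oplus\calO_{\calY})^{\oplus 4}$, and let $p\colon P\to Y$ be the
coarse space of $\bbP(\calV)$. It is a normal projective variety, and all fibers
of $p$ have dimension $r=15$. A nontrivial stabilizer element of $\calY$ has at
least two eigenvalues on $T_{\calY}\oplus\calO_{\calY}$. Therefore, the locus
$P_{\mathrm{st}}\subset P$ where $\bbP(\calV)$ has nontrivial stabilizers has
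codimension at least four.

Let $\xi$ be the tautological class and let $A$ be very ample on $Y$. There is
$d_0>0$ such that $d_0(\xi+tp^*A)$ is a very ample Cartier divisor on $P$ for all
large integers $t$. We put $e_0=(3d_0)^r$. For $e=je_0$ we set
$d_1=\dots=d_{r-1}=3d_0$ and $d_r=3jd_0$, so that $e=d_1\cdots d_r$ does not
depend on $t$. Define
$$W=\bigoplus_{i=1}^r H^0\bigl(P,\calO(d_i(\xi+tp^*A))\bigr).$$
For $F=(F_1,\dots,F_r)\in W$ let $X_F\subset P$ be the zero scheme. The tuples
for which $X_F\to Y$ is finite form an open cone $W^\circ\subset W$. For these,
$X_F$ is flat of degree $e$ over $Y_{\sm}$.

The set $W^\circ$ is not empty. Indeed, if $X_F\cap p^{-1}(y)$ is infinite, then
some $F_i$ vanishes on a positive dimensional component of
$p^{-1}(y)\cap\{F_1=\dots=F_{i-1}=0\}$. Each of our linear systems is at least
the third multiple of a very ample one, so it separates four points. Hence, for
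fixed $y$ this happens in codimension at least four, while $\dim Y=3$.

\begin{lem}
\label{lem-irreducible}
Let $t$ be large and let $F\in W^\circ$ be general. Then $X_F\times_Y(C\cap
Y_{\sm})$ is integral for all curves $C$ that meet $Y_{\sm}$ and satisfy $H\cdot
C\leq e$.
\end{lem}

\begin{proof}
These curves are parametrized by finitely many varieties. Choose an integer $q$
larger than their dimensions. For such a curve let $\Sigma_C\subset W^\circ$ be
the set of tuples for which the assertion fails. The set of pairs $(C,F)$ with
$F\in\Sigma_C$ is constructible. Thus, it suffices to show that the closure
$\overline{\Sigma}_C\subset W$ has codimension at least $q$.

We call $F\in W$ \emph{good at} a smooth point $c$ of $C\cap Y_{\sm}$ if the
fiber of $X_F$ over $c$ is supported at a single point, and $X_F\times_YC$ is a
smooth curve at that point. Over a small disc around $c$, the map
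$X_F\times_YC\to C$ is then of the form $w\mapsto w^e$. Over a small circle
around $c$ it is a connected unramified covering of degree $e$, and this remains
true for all $F'$ close to $F$. If such an $F'$ lies in $W^\circ$, then the
generic fiber of $X_{F'}\times_YC\to C$ is reduced and irreducible. By flatness
we get $F'\notin\Sigma_C$. The Zariski closure and the Euclidean closure of a
constructible set agree. Therefore, no element of $\overline{\Sigma}_C$ is good
at any point.

Choose distinct smooth points $c_1,\dots,c_q$ of $C\cap Y_{\sm}$. Near each $c_l$
choose a local parameter $\tau$ of $C$ and trivializations of $\calV$ and
$\calO(A)$, with fiber coordinates $y_0,\dots,y_r$. If $t$ is large,
independently of $C$, then the sheaves $p_*\calO(d_i\xi)\otimes\calO(d_itA)$
separate all subschemes of length $2q$. Hence, the expansions of the $F_i$
modulo $\tau^2$ at $c_1,\dots,c_q$ can be prescribed arbitrarily. Consider the
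forms
$$\phi_i=y_i^{d_i}-y_{i+1}y_0^{d_i-1}\quad(i<r),\qquad \phi_r=y_r^{d_r}.$$
Their only common zero is $(1:0:\dots:0)$. Let $W'\subset W$ be the linear
subspace of tuples whose expansion at every $c_l$ has the form
$$F_i\equiv\lambda_{il}\phi_i+\tau\psi_{il}\pmod{\tau^2}$$
for some $\lambda_{il}\in\bbC$ and some forms $\psi_{il}$. The numbers
$\lambda_{il}$ and $\mu_l=\psi_{rl}(1,0,\dots,0)$ are linearly independent
functionals on $W'$. By the Jacobian criterion, $F\in W'$ is good at $c_l$ if
$\lambda_{1l}\cdots\lambda_{rl}\mu_l\neq0$. This product must therefore vanish on
$\overline{\Sigma}_C\cap W'$ for every $l$, and $\overline{\Sigma}_C\cap W'$ has
codimension at least $q$ in $W'$. Every component of $\overline{\Sigma}_C$ is a
closed cone and thus meets $W'$. It follows that $\overline{\Sigma}_C$ has
codimension at least $q$ in $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cover}]
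Fix a large $t$, choose $F_1,\dots,F_r$ general one after another, and put
$X=X_F$. By Bertini's theorem, $X$ is a smooth irreducible threefold disjoint
from $P_{\mathrm{st}}$. Thus, $\pi$ factors through $\calY$. Weil divisors on $Y$
are Cartier on $\calY$, which gives (i). Again by Bertini's theorem, $X$ meets
the reduced fiber $\bbP^r/G$ over $x$ transversally. Therefore, $X\to\calY$ is
\'etale over $x$, which gives (ii).

Applying Theorem \ref{thm-lefschetz} repeatedly, we see that every divisor class
on $X$ is the restriction of a class $D$ on $P$. Over $Y_{\sm}$ the map $p$ is a
projective bundle, and there we have
$$\pi_*(D|_X)=e\,p_*\bigl(D\cdot(\xi+tp^*A)^r\bigr).$$
Since $\Cl(Y)=\Cl(Y_{\sm})$, this proves (iii). Finally, (iv) follows from Lemma
\ref{lem-irreducible}.
\end{proof}

\section{Binary Quartics}
\label{sec:quartics}

The quartic $x_0T^4+4x_1T^3+6x_2T^2+4x_3T+x_4$ has the classical invariants
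\begin{align*}
I&=x_0x_4-4x_1x_3+3x_2^2,\\
J&=x_0x_2x_4+2x_1x_2x_3-x_2^3-x_0x_3^2-x_1^2x_4.
\end{align*}
The equation $I=0$ defines the smooth quadric threefold. We work with the cover
$$N=\{I=0,\ y^5=J\}\subset\bbA^6$$
of its affine cone.

Let us describe the slice $N\cap\{x_0=1\}$. We put $z=x_1$ and define $h$ and $s$
by $x_2=z^2+h$ and $x_3=z^3+3hz+s$. Then the equations of $N$ become
\begin{equation}
\label{eq-slice}
x_4=z^4+6hz^2+4sz-3h^2,\qquad y^5+4h^3+s^2=0.
\end{equation}
Due to Klein (see \cite{Kle84}), the ring $\bbC[u,v]^\Gamma$ is generated by
three forms of degrees $12$, $20$ and $30$. After rescaling we may call them
$y$, $h$ and $s$, and their only relation is the second equation in
\eqref{eq-slice}. Hence, the slice is $\bbA^3/\Gamma$, where $\bbA^3$ has
coordinates $u,v,z$ and $\Gamma$ fixes $z$. The pullback of $x_4$ to $\bbA^3$ is
$$g=z^4+6h(u,v)z^2+4s(u,v)z-3h(u,v)^2.$$
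It vanishes to order four at the origin, and it is homogeneous of degree $40$
for the weights $(1,1,10)$.

The substitution $x_i\mapsto x_{4-i}$ preserves $N$. Therefore, the slice
$B_0=N\cap\{x_4=1\}\subset\bbA^5$ is isomorphic to $\bbA^3/\Gamma$ as well. It is
factorial, because $\Gamma$ has no nontrivial characters. We denote its origin
by $o$ and compactify it to $B=(\bbP^2/\Gamma)\times\bbP^1$.

Fix a positive integer $m\equiv1\pmod 6$. Let $\bbC^*$ act on
$(x_0,x_1,x_2,x_3,x_4,y)$ with the weights
\begin{alignat*}{3}
w_0&=20m+11,&\qquad w_1&=15m+8,&\qquad w_2&=10m+5,\\
w_3&=5m+2,& w_4&=-1,& w_y&=6m+3.
\end{alignat*}
The numbers $w_0,\dots,w_4$ form an arithmetic progression and $5w_y=3w_2$. Thus,
the two equations of $N$ are homogeneous of degrees $2w_2$ and $3w_2$. The
progression ends in $-1$, so $\gcd(w_i,w_j)$ divides $j-i$. Together with the
congruence for $m$, this shows that $w_0,w_1,w_2,w_3$ are pairwise coprime.
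Moreover, $w_0$ is coprime to $30$.

Let $U\subset N$ be the complement of the $x_4$-axis and put $Y_0=U/\bbC^*$. This
is a closed subscheme of the weighted blow-up of $\bbA^5$ with weights
$(w_0,w_1,w_2,w_3,w_y)$. It has a projective morphism to $B_0$ which is an
isomorphism away from $o$. The fiber over $o$ is $E=\{x_4=0\}$, and $-E$ is
relatively ample. Gluing with $B\setminus\{o\}$ gives a projective morphism
$$\rho\colon Y\to B.$$
Let $x\in E$ be the image of $(1,0,0,0,0,0)$. Let $G=\Gamma\times\mu_{w_0}$ act
on $\bbA^3$, where $\eta\in\mu_{w_0}$ maps $(u,v,z)$ to $(\eta u,\eta
v,\eta^{10}z)$.

\begin{lem}
\label{lem-singularities}
The scheme $Y$ is a projective threefold with quotient singularities, and $E$ is
a prime divisor containing only finitely many singular points of $Y$. The open
set $\{x_0\neq0\}\subset Y_0$ is isomorphic to $\bbA^3/G$, with $x$ the image of
the origin. The group $G$ acts freely outside the $z$-axis, and the pullback of
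$E$ to $\bbA^3$ is the divisor of $g$.
\end{lem}

\begin{proof}
The scheme $N\cap\{x_4=0\}$ is given by
\begin{equation}
\label{eq-E}
3x_2^2=4x_1x_3,\qquad y^5=2x_1x_2x_3-x_2^3-x_0x_3^2.
\end{equation}
Where $x_3\neq0$, it is smooth and irreducible with coordinates $x_2,x_3,y$. The
remaining locus $x_2=x_3=y=0$ has dimension two. Therefore, it is an integral
complete intersection of dimension three. It follows that $U$ is an integral
complete intersection of dimension four and that $E$ is a prime divisor.

The action of $\bbC^*$ is free where $x_4\neq0$, and also where at least two of
$x_0,\dots,x_3$ are nonzero. By \eqref{eq-E} this leaves only three orbits. At a
point of $U$ with $x_0=x_4=0$ we have $(x_1,x_3)\neq(0,0)$. The partial
derivatives of $I$ with respect to $x_0,x_4,x_1,x_3$ are then
$0,0,-4x_3,-4x_1$, and those of $J$ with respect to $x_0,x_4$ are
$-x_3^2,-x_1^2$. Hence, $U$ is smooth at such a point, and $Y$ has at worst a
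cyclic quotient singularity at its image.

The open set $\{x_0\neq0\}$ is the quotient of the slice \eqref{eq-slice} by
$\mu_{w_0}$. Choose a unit $a$ modulo $w_0$ with $10a\equiv w_1$. Modulo $w_0$ we
have $w_i\equiv iw_1$ and $5w_y=3w_2\equiv60a$. Thus, $\zeta\in\mu_{w_0}$ acts on
$z,y,h,s$ with the weights $10a,12a,20a,30a$. This is the action induced by
$\eta=\zeta^a$, so the open set is $\bbA^3/G$.

A nontrivial element of $\Gamma$ has no eigenvalue $1$, and $w_0$ is coprime to
$|\Gamma|$. Therefore, $G$ acts freely where $(u,v)\neq(0,0)$. On the $z$-axis
$g$ vanishes only at the origin, so $x$ is the only singular point of $Y$ on $E$
in this chart. Finally, $x_4$ is a reduced equation for the preimage of $E$ in
$U$, and $\bbC^*$ acts freely in codimension one. Hence, $E$ pulls back to the
divisor of $g$.
\end{proof}

Next, we compute the intersection numbers on $E$.

\begin{lem}
\label{lem-numbers}
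We have
$$E^3=\frac{10}{w_0w_1w_3}\qquad\text{and}\qquad -E\cdot
C\geq\frac{1}{w_0w_1}$$
for every curve $C\subset E$. Every Weil divisor $D$ on $Y$ satisfies $E^2\cdot
D\in\bbZ\,E^3$.
\end{lem}

\begin{proof}
By \eqref{eq-E}, the surface $E$ is a complete intersection of degrees $2w_2$
and $3w_2$ in $\bbP(w_0,w_1,w_2,w_3,w_y)$, with trivial generic stabilizer. Since
$w_4=-1$, the class $-E|_E$ is that of $\calO(1)$. This gives
$$E^3=\frac{6w_2^2}{w_0w_1w_2w_3w_y}=\frac{10}{w_0w_1w_3}.$$

The projection $E\to\bbP(w_0,w_1,w_2,w_3)$ is finite. Thus, for a curve $C\subset
E$ there are $i<j\leq3$ such that $x_i^{w_j}/x_j^{w_i}$ restricts to a
nonconstant rational function on $C$. For sufficiently divisible $n$, its $n$-th
power is a quotient of two sections of the line bundle $\calO(nw_iw_j)$ and has
degree at least $n$. Hence, $-w_iw_jE\cdot C\geq1$, and we have $w_iw_j\leq
w_0w_1$.

Since $B_0$ is factorial, $\rho_*D$ is Cartier near $o$. Therefore,
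$D=\rho^*\rho_*D+nE$ for an integer $n$, and $E^2\cdot D=nE^3$.
\end{proof}

The bound for curves is attained by $\{x_2=x_3=x_4=y=0\}$. The preimage of this
curve in $\bbA^3$ has twelve smooth branches, one for each vertex of the
icosahedron. The last lemma of this section explains the choice of the weights.

\begin{lem}
\label{lem-forms}
\leavevmode
\begin{enumerate}
\item Any regular $3$-form on the smooth locus of $Y_0$ vanishes along $E$ to
order at least $6m+3$.
\item The form $z\,g^m\,du\wedge dv\wedge dz$ on $\bbA^3$ is $G$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Take the residue of $dx_0\wedge\dots\wedge dx_4\wedge dy$ along the two equations
of $N$, and contract it with the vector field generating the $\bbC^*$-action. The
result is a nowhere vanishing $3$-form $\Omega$ on $U_{\sm}$ of weight
$$(w_0+\dots+w_4)+w_y-2w_2-3w_2=w_y.$$
Outside a subset of codimension two in $Y_0$, the map $U\to Y_0$ is a
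$\bbC^*$-torsor over a smooth variety. Hence, the invariant form
$x_4^{w_y}\Omega$ descends to a form on $Y_0$ with divisor $w_yE$. Any regular
form on the smooth locus of $Y_0$ is the product of this form with a rational
function that has no poles on $Y_0\setminus E=B_0\setminus\{o\}$. Such a function
is regular on the normal variety $B_0$. This proves (i).

The form in (ii) is $\Gamma$-invariant. Its weight with respect to $\mu_{w_0}$ is
$10+40m+12=2w_0$.
\end{proof}

\section{Main Result}
\label{sec:main}

We can now prove the precise form of the theorem.

\begin{thm}
\label{thm-main}
Let $\varepsilon>0$. For every sufficiently large integer $\alpha$ there are a
smooth projective threefold $X$, a subscheme $Z\subset X$ of length $\alpha$, and
ample divisors $L$ on $X$ with $L^3$ arbitrarily large, such that the following
holds.
\begin{enumerate}
\item We have $L^2\cdot D\geq(8-\varepsilon)\alpha$ for all integral divisor
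classes $D$ with $L^2\cdot D>0$.
\item We have $L\cdot C\geq(4-\varepsilon)\alpha$ for all curves $C\subset X$.
\item We have $H^1(X,\calO(K_X+L)\otimes I_Z)\neq0$.
\end{enumerate}
\end{thm}

Fix $m\equiv1\pmod6$ and let $\rho\colon Y\to B$ be as in Section
\ref{sec:quartics}. Let $A_B$ be an ample Cartier divisor on $B$ supported on
$B\setminus B_0$. Choose an integer $b_0$ such that $H=b_0\rho^*A_B-mE$ is ample.
We apply Proposition \ref{prop-cover} to $Y$, $H$ and $x$, and obtain
$\pi\colon X\to Y$ of degree $e$. The number of points over $x$ is
$$k=\frac{e}{120w_0}.$$
For an integer $b>b_0$ we define
$$L=\pi^*(b\rho^*A_B-mE).$$
This is an ample integral divisor, and $L^3$ tends to infinity with $b$. By Lemma
\ref{lem-numbers} the positive integer
$$\delta:=L^2\cdot\pi^*E=em^2E^3=\frac{1200\,m^2}{w_1w_3}\,k$$
does not depend on $b$. We treat the three assertions in turn.

\begin{lem}
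\label{lem-divisors}
If $\delta$ divides $b$, then $\delta$ divides $L^2\cdot D$ for every integral
divisor class $D$ on $X$.
\end{lem}

\begin{proof}
By Proposition \ref{prop-cover} (iii) there is a Weil divisor $D'$ on $Y$ with
$\pi_*D\sim eD'$. Since $\rho$ contracts $E$ to a point, the projection formula
gives
$$L^2\cdot D=eb^2\,(A_B^2\cdot\rho_*D')+em^2\,(E^2\cdot D').$$
The number $A_B^2\cdot\rho_*D'$ is an integer, so $\delta$ divides the first
term. The second term lies in $\bbZ\,em^2E^3=\bbZ\,\delta$ by Lemma
\ref{lem-numbers}.
\end{proof}

\begin{lem}
\label{lem-curves}
If $b\geq b_0+e$, then every curve $C\subset X$ satisfies
$$L\cdot C\geq\frac{em}{w_0w_1}=\frac{120\,m}{w_1}\,k.$$
\end{lem}

\begin{proof}
Note that the right hand side is smaller than $e$. Let $C'=\pi(C)$. If
$C'\not\subset E$, then $\rho^*A_B\cdot C'\geq1$, and we get $L\cdot C\geq
b-b_0\geq e$.

Assume $C'\subset E$. Then $L\cdot C=\deg(C/C')\,(H\cdot C')$, so we are done if
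$H\cdot C'>e$. Otherwise Proposition \ref{prop-cover} (iv) applies, because $C'$
meets $Y_{\sm}$ by Lemma \ref{lem-singularities}. It gives $\deg(C/C')=e$.
Therefore, $L\cdot C=-em\,E\cdot C'$, and the claim follows from Lemma
\ref{lem-numbers}.
\end{proof}

Let $p_1,\dots,p_k$ be the points over $x$. Due to Proposition \ref{prop-cover}
(ii) and Lemma \ref{lem-singularities}, each $p_i$ has a neighborhood that is
identified with a ball $V\subset\bbC^3$ with coordinates $u,v,z$. Let $Z_i$ be
the subscheme of length two at $p_i$ with ideal $(u,v,z^2)$, and put
$Z'=Z_1\cup\dots\cup Z_k$.

\begin{lem}
\label{lem-relation}
The restriction map $H^0(X,\calO(K_X+L))\to H^0(Z',\calO_{Z'}(K_X+L))$ is not
surjective.
\end{lem}

\begin{proof}
Over $Y_0$ we have $L=-m\pi^*E$. A section $\sigma$ of $K_X+L$ therefore restricts
to a regular $3$-form on $\pi^{-1}(Y_0)$ vanishing along $m\pi^*E$. By Lemma
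\ref{lem-singularities}, the form $\theta=g^m\,du\wedge dv\wedge dz$ generates
$\calO(K_X+L)$ near each $p_i$. We write $\sigma=\varphi_i\theta$ there, with
$\varphi_i$ holomorphic on $V$. It is enough to prove the relation
\begin{equation}
\label{eq-relation}
\sum_{i=1}^k\frac{\partial\varphi_i}{\partial z}(0)=0,
\end{equation}
because its left hand side defines a nonzero functional on
$H^0(Z',\calO_{Z'}(K_X+L))$.

Since $\pi$ is finite, the trace $\Tr_\pi(\sigma)$ is a regular $3$-form on the
smooth locus of $Y_0$. Its pullback along $V\to V/G$ is
$$\sum_{i=1}^k\sum_{\gamma\in G}\gamma^*(\varphi_i\theta)=\varphi\,\theta$$
for a holomorphic function $\varphi$ on $V$. Every $\gamma\in G$ acts linearly,
preserves the span of $u$ and $v$, and multiplies each of $z$ and $\theta$ by a
constant. By Lemma \ref{lem-forms} (ii) the product of these two constants is
$1$. Comparing the coefficients of $z\theta$, we obtain
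$$\frac{\partial\varphi}{\partial z}(0)
=|G|\sum_{i=1}^k\frac{\partial\varphi_i}{\partial z}(0).$$
On the other hand, $\Tr_\pi(\sigma)$ vanishes along $E$ to order at least
$6m+3>m$ by Lemma \ref{lem-forms} (i). Hence, $g$ divides $\varphi$. Since $g$
vanishes to order four at the origin, the left hand side is zero. This proves
\eqref{eq-relation}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $b\geq b_0+e$ be any multiple of $\delta$. The scheme $Z'$ has length $2k$.
Lemmas \ref{lem-divisors} and \ref{lem-curves} show that
\begin{equation}
\label{eq-bounds}
L^2\cdot D\geq\frac{600\,m^2}{(15m+8)(5m+2)}\cdot2k,\qquad
L\cdot C\geq\frac{60\,m}{15m+8}\cdot2k
\end{equation}
for all integral classes $D$ with $L^2\cdot D>0$ and all curves $C$. The two
fractions converge to $8$ and $4$. We fix $m\equiv1\pmod6$ such that they exceed
$8-\varepsilon/2$ and $4-\varepsilon/2$.

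Put $k_0=e_0/(120w_0)$. By varying $e$ we can take $k$ to be any positive
multiple of $k_0$. Given a large $\alpha$, we choose $k$ with
$2k\leq\alpha<2k+2k_0$. The ratio $2k/\alpha$ tends to $1$, so \eqref{eq-bounds}
implies (i) and (ii) for all sufficiently large $\alpha$. Let $Z$ be the disjoint
union of $Z'$ and $\alpha-2k$ reduced points. By Lemma \ref{lem-relation}, the
restriction of sections of $K_X+L$ to $Z$ is not surjective. This gives (iii).
\end{proof}

For $m=7$ the two fractions in \eqref{eq-bounds} are $29400/4181>7$ and
$420/113>3$. Thus, the weights $(151,113,75,37,-1,45)$ already give a
counterexample to the Reider-type criterion, with $\alpha=2k$ and $Z$ a disjoint
union of $k$ tangent vectors.

\end{document}
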